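\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{coro*}{Corollary}

\begin{document}\sloppy

\title{Brouwer mapping classes relative to any number of orbits and the values of the index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to conjugacy the mapping classes of Brouwer homeomorphisms relative to any finite number of orbits. This was known for at most four orbits. The invariant is a planar forest whose edges carry annular braids. We deduce the exact set of values taken by Le Roux's indices in each of these mapping classes.
\end{abstract}

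\tableofcontents

\setcounter{section}{-1}
\section{Description of the results}

\subsection{Brouwer mapping classes and the index}

A \emph{Brouwer homeomorphism} is a homeomorphism of the plane that preserves the orientation and fixes no point. Its orbits are infinite, closed and discrete. Let $h$ be any orientation preserving homeomorphism having $r$ such orbits $\cO_1,\dots,\cO_r$, and call the points of their union $\cO$ \emph{marked}. The isotopy class $[h;\cO_1,\dots,\cO_r]$ of $h$ relative to $\cO$ is a \emph{Brouwer mapping class} if it contains a Brouwer homeomorphism. Homotopy Brouwer theory asks for a description of these classes up to conjugacy. As in \cite{LR}, our conjugacies preserve the orientation and the numbering of the orbits.

Handel solved the problem for $r\le2$ \cite{Han}. Using this, Le Roux defined an index $I(h,\cO_i,\cO_j)\in\frac12\bbZ$ between two orbits of a Brouwer homeomorphism \cite{LR}. One chooses coordinates in which the orbits are $\bbZ\times\{1\}$ and $\bbZ\times\{2\}$ and $h$ is isotopic, relative to them, to a map translating each of the lines $\bbR\times\{1\}$, $\bbR\times\{2\}$ by $\pm1$. The index is then the winding number of $h(z)-z$ along a path from the first orbit to the second. Le Roux also proved that for $r=3$ every Brouwer mapping class comes from a flow, and deduced the inequality
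\begin{equation}\label{eq.quasi}
|I(h,\cO_1,\cO_2)+I(h,\cO_2,\cO_3)+I(h,\cO_3,\cO_1)|\le\tfrac12 .
\end{equation}

Bavard obtained the classification for $r=4$, where there are infinitely many classes \cite{Bav}. For every $r$ she also constructed canonical ``walls'', which cut the plane into translation areas, irreducible areas and areas without marked points. More recently Schuback has studied both the mapping classes and the index by means of Le Calvez's foliations \cite{Sch1,Sch2}. To our knowledge no classification was available for any $r\ge5$.

This paper gives the classification for every $r$. It also replaces (\ref{eq.quasi}) by a complete list of the possible indices.

\subsection{Braided tracks}

Let $D$ be the closed disk and $V=D\times\bbR/\bbZ$. A \emph{track} is a finite oriented graph $\tau\subset D$ with the following properties.
\begin{itemize}
\item It meets $\partial D$ exactly at its vertices of valence one, the \emph{sources} and \emph{sinks}. Every component meets $\partial D$.
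\item At every other vertex, called a \emph{switch}, either two \emph{small} edges merge tangentially into a \emph{large} one, or a large edge splits into two small ones. The angle between the small edges is a \emph{cusp}.
\item Call \emph{regions} the components of $D\setminus\tau$, and \emph{gaps} those of $\partial D\setminus\tau$. A region with no gap has at least four cusps.
\end{itemize}
The last condition is void when $\tau$ is a \emph{forest}, that is, has no cycle.

Thicken $\tau$ to a union $N$ of rectangles, one for each edge, foliated by \emph{ties} transverse to the edge. At a switch, the large tie is the union of the two small ones. A \emph{braided track} $(\tau,T)$ is a track with a family $T$ of $r$ disjoint numbered smooth arcs in $N\times\bbR/\bbZ$, the \emph{strands}. Each strand runs from a source to a sink, avoids the sides of the rectangles, and is positively transverse to the annuli $\text{tie}\times\bbR/\bbZ$. Every edge must carry at least one strand.

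Thus each edge carries an annular braid, which identifies all the annuli over this edge with one marked annulus. An \emph{isotopy} is a deformation through braided tracks. Concretely, one may slide a braid of a small annulus across its switch, and \emph{append} any braid at a source or a sink.

A braided track defines a mapping class up to conjugacy. Think of the circle factor as time modulo $1$, let points travel along the projections of the strands, one departing per unit of time, and take the time one map of this motion. Details are in section~\ref{ss.class}.

\medskip
A \emph{curve} of a marked annulus is an isotopy class, relative to the marked points, of simple closed curves that separate the two boundary circles and have marked points on both sides. Two curves \emph{cross} if they have no disjoint representatives. At a switch, the \emph{cusp curve} $b$ divides the large annulus into the two small ones.

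We follow a curve $c$ along the track, both forward and backward. When it reaches a switch through a small edge, it continues in the large annulus. When it reaches a switch through the large edge there are three possibilities:
\begin{itemize}
\item $c$ crosses $b$, and we say that it is \emph{blocked};
\item $c=b$, and we say that it \emph{ends at the cusp};
\item $c$ is a curve of exactly one small annulus, and it continues there.
\end{itemize}
When it reaches a source or a sink, it \emph{exits}. This defines the \emph{trajectory} of $c$, which is \emph{free} if it is blocked at neither extremity. The trajectory of a cusp is that of its cusp curve.

A region is \emph{trivial} if it has one gap and one cusp, or if it has no cusp and two gaps, one between two sources and one between two sinks. A braided track is \emph{reduced} if no region is trivial and the trajectory of every cusp is blocked.

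\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,>=latex]
\begin{scope}
\draw (0,1) to[out=0,in=180] (1,.75) to[out=0,in=180] (2,.5);
\draw (0,.5) to[out=0,in=180] (1,.75);
\draw (0,0)--(1,0) to[out=0,in=180] (2,.5);
\draw[->] (2,.5)--(2.6,.5);
\node at (3.1,.5) {$\leftrightarrow$};
\end{scope}
\begin{scope}[xshift=3.6cm]
\draw (0,0) to[out=0,in=180] (1,.25) to[out=0,in=180] (2,.5);
\draw (0,.5) to[out=0,in=180] (1,.25);
\draw (0,1)--(1,1) to[out=0,in=180] (2,.5);
\draw[->] (2,.5)--(2.6,.5);
\end{scope}
\begin{scope}[xshift=8.2cm]
\draw (0,1) to[out=0,in=180] (1,.5)--(1.6,.5);
\draw (0,0) to[out=0,in=180] (1,.5);
\draw[->] (1.6,.5) to[out=0,in=180] (2.6,1);
\draw[->] (1.6,.5) to[out=0,in=180] (2.6,0);
\node at (.2,.5) {$a$}; \node at (2.4,.5) {$b$};
\node at (3.1,.5) {$\leftrightarrow$};
\end{scope}
\begin{scope}[xshift=11.8cm]
\draw[->] (0,1)--(2.6,1); \draw[->] (0,0)--(2.6,0);
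\draw (.4,1) to[out=0,in=180] (2.1,0);
\end{scope}
\end{tikzpicture}
\caption{Flips: a shift (left), a split and its inverse (right)}
\label{fig.flips}
\end{figure}

A \emph{flip} is one of the usual train track moves of Figure~\ref{fig.flips}. A \emph{shift} exchanges the order of two consecutive mergings, or of two consecutive splittings. A \emph{split} applies to a merging followed by a splitting, provided that their cusp curves $a,b$ are distinct and do not cross; the diagonal edge receives the annulus between $a$ and $b$. The inverse of a split is a \emph{fold}. Flips change $N$ and leave the strands in place.

\subsection{The classification}

\begin{theo}\label{theo.1}
Let $r\ge1$. A mapping class relative to $r$ orbits is a Brouwer mapping class if and only if it is conjugate to the class of a reduced braided forest with $r$ strands.
\end{theo}

The \emph{shape} of a braided forest is the forest together with the numbered paths followed by the strands, up to orientation preserving homeomorphisms of $D$.

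\begin{theo}\label{theo.2}
Two reduced braided tracks have conjugate classes if and only if they are related by isotopies and flips. Two reduced braided forests of the same shape have conjugate classes if and only if they are isotopic.
\end{theo}

Theorem~\ref{theo.1} is proved in sections~\ref{s.tracks} and~\ref{s.existence}, and Theorem~\ref{theo.2} in section~\ref{s.uniqueness}. Together they give a bijection between conjugacy classes of Brouwer mapping classes and reduced braided forests modulo isotopies and flips. There are finitely many shapes for each $r$. So a conjugacy class has only finitely many reduced forests up to isotopy, and an ordering of the shapes selects a normal form among them.

Here is how the known cases appear. Suppose that a reduced forest has a switch, and choose one whose incoming edges all come from sources. It is a merging, since its cusp trajectory is blocked. Its cusp faces another component, since its region is not trivial. The same holds near the sinks, so there are at least four strands. For $r\le3$ we are left with disjoint chords, no two of which bound a trivial region, and these are the lists of Handel and Le Roux. For $r=4$ the only other forests are those of Figure~\ref{fig.four}. They are described by a pair of crossing curves in an annulus with two marked points, which plays the role of Bavard's tangle.

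\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1,>=latex]
\draw[dotted] (0,0) circle (2);
\draw (-1.6,1.2) to[out=-30,in=180] (-.3,0)--(.3,0);
\draw (-1.6,-1.2) to[out=30,in=180] (-.3,0);
\draw[->] (.3,0) to[out=0,in=210] (1.6,1.2);
\draw[->] (.3,0) to[out=0,in=150] (1.6,-1.2);
\draw (163:2) to[out=-20,in=20] (197:2);
\draw (17:2) to[out=200,in=160] (-17:2);
\node at (-1.1,0) {$a$}; \node at (1.1,0) {$b$};
\end{tikzpicture}
\caption{Four strands: $a$ crosses $b$, and the two chords have any orientations}
\label{fig.four}
\end{figure}

Since flips send forests to forests, the two theorems also give a fixed point result.

\begin{coro*}
If a reduced braided track is not a forest, then every homeomorphism in its class has a fixed point.
\end{coro*}

For an example, start with a region bounded by four edges and four cusps, with one strand on each edge. Block each cusp by one further switch, whose own cusp faces an extra chord. This should be compared with Xavier's hyperbolic cycles of links \cite{Xav}. Here the obstruction may lie entirely in the braids, with no two orbits linked at infinity.

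\subsection{The values of the index}

One can slit $N$ along a free trajectory; we call this a \emph{cut}. It divides a component of a forest in two. Starting with a reduced braided forest $\tau$, perform cuts as long as possible, and denote the result by $\tau^\circ$.

Let $X$ be a continuous nowhere vanishing vector field on $D$, positively tangent to a braided forest. If the strands $i,j$ share an edge, put $I_X(i,j)=0$. Otherwise their paths are disjoint. Send them to $\bbR\times\{1\}$ and $\bbR\times\{2\}$ by an orientation preserving diffeomorphism from the open disk to $\bbR^2$, and let $I_X(i,j)$ be the winding number of the image of $X$ from the first line to the second.

\begin{theo}\label{theo.3}
As $h$ ranges over the Brouwer homeomorphisms in the class of a reduced braided forest $\tau$, the matrices $(I(h,\cO_i,\cO_j))_{i\ne j}$ are exactly the matrices $I_X$ with $X$ positively tangent to $\tau^\circ$. They are obtained from any one of them by adding $(n_j-n_i)$, where the $n_i$ are integers subject only to the condition that $n_i=n_j$ when $i$ and $j$ lie in the same component of $\tau^\circ$.
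\end{theo}

Theorem~\ref{theo.3} is proved in section~\ref{s.index}. Relative to at most three orbits, no index is determined by the mapping class. From four orbits on, some of them are. For instance, in the classes of Figure~\ref{fig.four} the index between the two middle orbits always vanishes.

\subsection{Origin of the methods}

We rely on Le Calvez's foliated translation theorem \cite{LC1,LC2} and on Handel's use of geodesics \cite{Han}. The idea of straightening the leaves of such a foliation, and of pushing them forward to control the ends, is due to Schuback \cite{Sch1}. The appendix proves the variant that we need. Schuback also computed the index from a transverse foliation \cite{Sch2}. Lemmas~\ref{l.zero} and~\ref{l.model} are cases of his formula, for which we give direct proofs. Our models extend Bavard's products of flows with free half twists \cite{Bav}. The proof of Proposition~\ref{p.ends} adapts arguments from the proofs of \cite[Propositions 1.2 and 3.1]{LR}. For shifts and splits, see \cite{PH}.

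\section{Braided tracks}\label{s.tracks}

\subsection{The mapping class of a braided track}\label{ss.class}

\begin{lemm}\label{l.cycle}
Along a simple cycle of a track, the direction of the edges changes at least four times. In particular there is no directed cycle, and two vertices are joined by at most one directed path.
\end{lemm}

\begin{proof}
Let $k$ be the number of changes and $n\ge1$ the number of regions enclosed; these are disks. Let $p$ be the number of switches whose three edges lie on or inside the cycle. Euler's formula gives $p=2n-2$. Any other switch with a cusp inside the cycle is a change of direction. Hence $4n\le p+k$, that is, $k\ge2n+2$.
\end{proof}

Form a plane $P$ by attaching $\partial D\times[0,\infty)$ to $D$, with the product metric, and call $x$ the last coordinate. We take the strands radial near $\partial V$, and prolong $N$ and $T$ as products. The half-strips added to $N$ are the \emph{ends}.

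Write $(z,\theta)$ for the points of $P\times\bbR/\bbZ$. A \emph{clock} is a smooth function $f:P\to\bbR$, equal to $x$ far out in the sink ends and to $-x$ far out in the source ends, such that $t=\theta+f(z)$ has positive derivative along the strands. By Lemma~\ref{l.cycle} some function increases across the ties. A large multiple of it, continued monotonically along the ends, is a clock. The clocks form a convex set.

Parametrize the $i$-th strand by a real lift of $t$, and let $\gamma_i(t)$ be its projection to $P$. Put $\cO_i=\gamma_i(\bbZ)$. At each time $t$ the points $\gamma_i(n+t)$, $n\in\bbZ$, are distinct. Extend their velocities to a bounded smooth vector field $\xi_t$, of period $1$ in $t$, equal to $\pm\partial_x$ far out in the ends. It generates an isotopy $(h_t)$, and the \emph{class of $(\tau,T)$} is $[h_1;\cO_1,\dots,\cO_r]$. Every isotopy from the identity that moves the marked points along the same paths gives the same class.

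Consider a smooth deformation of the strands and of the clock. Extend the variation of the points $\gamma_i(n+t)$ to a bounded vector field, periodic in $t$, and integrate it. We get homeomorphisms $\Phi_t$ of $P$, with $\Phi_1=\Phi_0$, that send the initial configuration at time $t$ to the final one. Then $\Phi_th_t\Phi_0^{-1}$ realizes the final motion. So the conjugacy class does not depend on the clock and is invariant under isotopy.

Far out, an end is identified by $\theta=-f$ with one half of the universal cover of its annulus. If we append the braid traced by an isotopy of this annulus, we may choose $\Phi_0$ to be given there by the lifted isotopy.

\subsection{Operations on braided tracks}

We use Artin's theorem in the following form (see \cite[Chapters 4 and 9]{FM}). An annular braid is determined by the induced map of the marked annulus, up to isotopy relative to the boundary, and hence by its action on homotopy classes of paths with endpoints on the boundary. Call the circles $\{z\}\times\bbR/\bbZ$ \emph{vertical}. It follows that a braid carrying a system of vertical curves to vertical curves is a juxtaposition of braids in the complementary annuli.

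Any trajectory can be made vertical by an isotopy. At each switch that it passes, insert a suitable braid of the small annulus on one side and its inverse on the other. At an exit, append a braid. Then apply the previous remark on each edge. After this we can slit $N$ along the trajectory, or along a part of it, without meeting the strands. This justifies cuts and splits.

We need three more operations. Like flips and cuts, they do not move the strands and so preserve the class.
\begin{itemize}
\item To \emph{fill} a region bounded by one gap and the two small edges of a switch, add it to $N$. The switch disappears.
\item To \emph{close} a gap between two sources, add a thin collar of the gap to $N$. This creates a splitting.
\item To \emph{open} a gap along a vertical curve of a source annulus, make a short notch in $N$. This creates a merging.
\end{itemize}
The definitions at sinks are symmetric.

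\begin{lemm}\label{l.flips}~
\begin{enumerate}
\item Flips preserve the components, and the regions with their gaps and cusps. For the trajectory of a cusp, or of a curve at a source or a sink, they preserve the fact of being blocked, and otherwise they preserve its extremities.
\item If the trajectory of a cusp is free, flips reduce it to a single edge.
\item If a region has one gap and one cusp, flips reduce each of its two sides to a single edge.
\end{enumerate}
\end{lemm}

\begin{proof}
A flip takes place in one annulus containing two disjoint distinct cusp curves. A curve entering it is blocked if it crosses one of them, ends at a cusp if it equals one of them, and otherwise leaves through the annulus that contains it. This description is the same before and after the flip. The rest of point 1 is read on Figure~\ref{fig.flips}.

For point 2, consider the first switch that the trajectory passes. Reaching it through a small edge allows a shift, and reaching it through the large edge allows a split. In both cases the trajectory loses one edge.

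For point 3, consider the switch next to the cusp on one side of the region. If the two switches are both mergings or both splittings, shift. Otherwise their cusps lie on opposite sides of the edge joining them, since the region has only one cusp, and we fold. In both cases the side loses one edge.
\end{proof}

\begin{lemm}\label{l.reduce}
Every braided forest can be turned into a reduced one by isotopies, flips, cuts, fillings, and closings of gaps of trivial regions with two gaps.
\end{lemm}

\begin{proof}
If a cusp has a free trajectory, cut along it. If a region has one gap and one cusp, fill it after flips. Both steps lower the number of switches. If a trivial region has two gaps, close one of them and then fill the region. This keeps the number of switches and lowers the number of sources. No step creates a region without gaps, so we always have a forest, and the process stops.
\end{proof}

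\subsection{Proof of Theorem~\ref{theo.1}}\label{ss.models}

A \emph{line} is a properly embedded copy of $\bbR$. A \emph{Brouwer line} of a homeomorphism $h$ is a line $\ell$ bounding a closed half-plane $\ell^+$ with $h(\ell^+)\subset\operatorname{int}\ell^+$. We write $\ell^-$ for the other closed half-plane. An orbit \emph{crosses} $\ell$ if it meets both sides. The following proposition is proved in section~\ref{s.existence}.

\begin{prop}\label{p.existence}
Let $h$ be a Brouwer homeomorphism. Then $[h;\cO_1,\dots,\cO_r]$ is conjugate to the class of a braided forest, in which two strands share an edge only if the corresponding orbits cross a common Brouwer line of $h$.
\end{prop}

With Lemma~\ref{l.reduce}, this gives one implication of Theorem~\ref{theo.1}.

Conversely, let $(\tau,T)$ be a braided forest. The components of $\tau$ are contractible, so there is a continuous nowhere vanishing field $X$ on $D$ positively tangent to $\tau$. Take $N$ thin, and choose a smooth nowhere vanishing $1$-form $\omega$ on $P$ that is positive on $X$ and vanishes on the ties. By a partition of unity we may require $\omega(\xi_t)>0$ everywhere. The paths $t\mapsto h_t(z)$ are then positively transverse to the foliation $\ker\omega$. By Poincar\'e--Bendixson theory its leaves are lines, so they are Brouwer lines of $h_1$, and $h_1$ has no fixed point. This proves the other implication. We call $h_1$ a \emph{model} for $(\tau,T,X)$.

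\subsection{Tools from homotopy Brouwer theory}

Fix a complete hyperbolic metric of the first kind on $\bbR^2\setminus\cO$. We consider arcs that join two marked points and are otherwise disjoint from $\cO$, and lines disjoint from $\cO$ with infinitely many marked points on each side. Each such $\alpha$ is isotopic relative to $\cO$ to a unique geodesic $\alpha^\sharp$. If two of them have disjoint interiors, their geodesics are disjoint or equal, and nested half-planes give nested geodesic half-planes. The next statement is Handel's straightening principle (\cite[Lemma 3.5]{Han}, \cite[Lemmas 1.4 and 3.2]{LR}).

\begin{lemm}\label{l.straight}~
\begin{enumerate}
\item A locally finite family of pairwise non isotopic arcs and lines with disjoint interiors is sent to the family of their geodesics by a single isotopy relative to $\cO$.
\item Suppose that, for every compact set $K$, all but finitely many $\alpha_n$ can be isotoped off $K$. Then the $\alpha_n^\sharp$ leave every compact set.
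\end{enumerate}
\end{lemm}

We also use the Schoenflies theorem for finitely many disjoint lines, and Alexander's trick: two orientation preserving homeomorphisms that agree on these lines are isotopic relative to them, independently in each complementary component \cite[Appendix B and Lemma 1.8]{LR}.

\section{The index}\label{s.index}

In this section we deduce Theorem~\ref{theo.3} from Proposition~\ref{p.existence} and Theorem~\ref{theo.2}.

\begin{lemm}\label{l.zero}
If two orbits of a Brouwer homeomorphism $h$ cross a common Brouwer line $\ell$, the index between them is zero.
\end{lemm}

\begin{proof}
We work relative to these two orbits. On the union of the iterates of the strip between $\ell$ and $h(\ell)$, the map $h$ is conjugate to a translation. In this set choose two disjoint invariant copies of $\bbR$, one through each orbit. Choose also an arc $\gamma$ between them that joins the two orbits and is disjoint from its iterates.

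Relative to two orbits, all homotopy translation arcs are backward and forward proper. This follows from Handel's classification and the discussion of the translation and Reeb classes in \cite[\S1.2]{LR}. Hence our two invariant curves, straightened arc by arc, become disjoint proper homotopy streamlines. By \cite[\S2]{LR}, the index may be computed in coordinates where these are $\bbR\times\{1\}$ and $\bbR\times\{2\}$.

The arcs $\gamma$ and $h(\gamma)$ can be isotoped into the strip between these lines. By Lemma~\ref{l.straight} we may assume that they are straight segments. As they are disjoint, $h$ moves both orbits in the same direction and the segments are parallel. Along $\gamma$, the vector $h(z)-z$ stays in an open half-plane and has the same value at both endpoints.
\end{proof}

\begin{lemm}\label{l.model}
The matrix of indices of a model for $(\tau,T,X)$ is $I_X$.
\end{lemm}

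\begin{proof}
If $i$ and $j$ share an edge, apply Lemma~\ref{l.zero} to a leaf of $\ker\omega$. Otherwise choose smooth oriented coordinates in which $\gamma_i(t)=(\pm t,1)$ and $\gamma_j(t)=(\pm t,2)$. The class relative to $\cO_i\cup\cO_j$ depends only on this motion, so these coordinates compute the index. The fields $(h_t(z)-z)/t$, $0<t\le1$, do not vanish, are horizontal on the two orbits, and tend to $\xi_0$ as $t\to0$. So the index is the winding number of $\xi_0$. This equals $I_X(i,j)$, because $\omega$ is positive on both $\xi_0$ and $X$, and the two lines can be slid along the ties onto the paths in $\tau$.
\end{proof}

Say that a braided forest \emph{separates} $i$ from $j$ if these strands lie in different components, either already or after one cut.

\begin{lemm}\label{l.separate}
If a braided forest separates $i$ from $j$, it still does after any of the operations listed in Lemma~\ref{l.reduce}.
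\end{lemm}

\begin{proof}
Isotopies, flips and fillings preserve the components, and every free trajectory survives with the same strands on each side. The same is true of free trajectories after a closing. A closing joins two components, but the cut along the trajectory of the new cusp undoes it.

Now cut along a free trajectory $c$. We may assume that $i$ and $j$ lie in the component of $c$, on the same side, say above it, and that another free trajectory $c'$ separates them. If $c'$ does not cross $c$, it survives the cut.

If $c'$ crosses $c$ in some annulus, the two follow the same path from a source to a sink, because neither is ever blocked. Let $B$ be the annulus obtained from a neighbourhood of $c\cup c'$, in minimal position, by adding the complementary disks. The cusp curves along the path can be isotoped off $B$, so $B$ travels along the whole path and no curve contained in $B$ is blocked. The strands $i$ and $j$ are not both above $B$, so one of them, say $i$, runs in $B$. If $j$ runs in $B$ too, some curve of $B$ above $c$ separates them. Otherwise the upper boundary of $B$ does. In both cases we have a free trajectory that separates $i$ from $j$ and survives the cut.
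\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.3}]
Let $h,h'$ be Brouwer homeomorphisms in the class. By \cite[\S2]{LR}, the sum in (\ref{eq.quasi}) is determined by the relative position of three homotopy streamlines, so it is the same for $h$ and $h'$. Each index modulo $1$ is also determined by the class. Hence there are integers $n_i$ with
\begin{equation}\label{eq.cob}
I(h',\cO_i,\cO_j)-I(h,\cO_i,\cO_j)=n_j-n_i .
\end{equation}
Let $\sigma$ be a braided forest representing the class. Call $h$ \emph{adapted} to $\sigma$ if its index vanishes for all pairs of strands sharing an edge of $\sigma$. Models are adapted, by Lemma~\ref{l.model}. Two strands in one component are connected by a chain of such pairs. So by (\ref{eq.cob}) all homeomorphisms adapted to $\sigma$ have the same indices within each component of $\sigma$.

Take any Brouwer homeomorphism $h$ in the class. By Proposition~\ref{p.existence} and Lemma~\ref{l.zero}, it is adapted to some forest $\sigma_0$. Lemma~\ref{l.reduce} and Theorem~\ref{theo.2} give a sequence $\sigma_0,\dots,\sigma_m=\tau^\circ$ whose steps are operations listed in Lemma~\ref{l.reduce}. At each step, the pairs that share an edge in one of the two forests include those of the other. Hence some model is adapted to both $\sigma_k$ and $\sigma_{k+1}$.

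Suppose that $i,j$ lie in one component of $\tau^\circ$. This forest has no free trajectory, so it does not separate them. By Lemma~\ref{l.separate} they lie in one component of every $\sigma_k$. Following the sequence, we get $I(h,\cO_i,\cO_j)=I_{X_0}(i,j)$, where $X_0$ is any field positively tangent to $\tau^\circ$. Thus the matrix of $h$ is $I_{X_0}+(n_j-n_i)$, with $n$ constant on the components of $\tau^\circ$.

Finally, given any such $n$, choose a continuous function $\rho$ on $D$ equal to $n_i$ on the component of the strand $i$. Rotating $X_0$ by the angle $2\pi\rho$ gives a field $X$ with $I_X=I_{X_0}+(n_j-n_i)$. Every $I_X$ is realized, by Lemma~\ref{l.model}.
\end{proof}

\section{From a Brouwer homeomorphism to a forest}\label{s.existence}

In this section we prove Proposition~\ref{p.existence}. Given disjoint Brouwer lines, we call the closures of their complementary components \emph{cells}. A boundary line $\ell$ of a cell is an \emph{entrance} if the cell lies in $\ell^+$, and an \emph{exit} otherwise. The next lemma is proved in the appendix.

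\begin{lemm}\label{l.lines}
After adding finitely many orbits of $h$ to $\cO$, there are a homeomorphism $h'$ isotopic to $h$ relative to $\cO$ and a finite family $\cL$ of at least two disjoint Brouwer lines of $h'$, such that every cell is of one of two kinds.
\begin{enumerate}
\item An \emph{outer cell} is a half-plane with no marked point on its boundary, on which $h'$ or $h'^{-1}$ is conjugate to the unit translation of $[0,\infty)\times\bbR$.
\item An \emph{inner cell} has no marked point in its interior. It has entrances and exits, and either a single entrance or a single exit.
\end{enumerate}
Moreover, the orbits that cross a given line of $\cL$ cross a common Brouwer line of $h$.
\end{lemm}

\begin{proof}[Proof of Proposition~\ref{p.existence}]
We first construct an isotopy during which the marked points cross the lines only in the positive direction. Order $\cL$ so that $\ell'$ precedes $\ell$ whenever $\ell^+\subsetneq\ell'^+$. In this order, move each $\ell$ monotonically onto $h'^{-1}(\ell)$ across the strip $S_\ell=h'^{-1}(\ell^+)\cap\ell^-$. At that moment $S_\ell$ avoids the current position of any other line $\ell'$, as we check in the four possible cases.
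\begin{itemize}
\item If $\ell^+\subset\ell'^+$, then $\ell'$ has already moved to $h'^{-1}(\ell')$, outside $h'^{-1}(\ell^+)$.
\item If $\ell'^+\subset\ell^+$, then $\ell'$ has not yet moved, and it lies outside $\ell^-$.
\item If $\ell^+\cap\ell'^+=\emptyset$, both positions of $\ell'$ lie in $h'^{-1}(\ell'^+)$, outside $h'^{-1}(\ell^+)$.
\item If $\ell^-\cap\ell'^-=\emptyset$, both positions lie in $\ell'^-$, outside $\ell^-$.
\end{itemize}
So these finitely many moves extend to an isotopy $(g_t)$ of the plane, starting at the identity. We arrange that $g_t$ is a translation on each outer cell, in the coordinates of the lemma extended by the dynamics, and that $g_1=h'^{-1}$ on the lines and on the outer cells. By Alexander's trick, $g_1^{-1}$ is isotopic to $h'$ relative to $\cO$.

Put $h_t=g_t^{-1}$. The sets $g_t(\ell^+)$ increase with $t$, so a path $t\mapsto h_t(z)$ enters cells through entrances and leaves them through exits. Far out in an outer cell, $h_t$ is a translation by an amount $\rho(t)$ that grows from $0$ to $1$. Interpolating slowly, along the cell, between $\rho(t)$ and $t$, we may assume that the speed is $1$ near infinity. From now on we deform only finitely many paths of marked points, with fixed endpoints and without collisions. By isotopy extension this does not change the class.

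Next we make the paths monotone in the inner cells. Identify a cell having one entrance and $q$ exits with $[0,1]\times(0,1)$ minus $q-1$ points of $\{1\}\times(0,1)$, and symmetrically if there is a single exit. Call $u$ the first coordinate. Finitely many marked points pass through the interior of the cell, and none is there at time $0$ or $1$. After a small deformation, each passage is smooth, with $\dot u>0$ at its two endpoints. Then $\log\frac{u}{1-u}$ has derivative bounded below along the passages. At time $t$, apply to the points in the open cell the homeomorphism that adds $Ct$ to $\log\frac u{1-u}$. As $C$ grows from $0$ this is a deformation without collisions, and for large $C$ all passages have $\dot u>0$. A last small deformation removes the time intervals during which points stand still.

The segments $\{u=\text{const}\}$, and the corresponding lines in the outer cells, can now be shortened to the ties of a thickened tree that contains all the paths. We make it trivalent by moving the $q-1$ cusps of each cell by different small amounts. Identify the plane with $P$, the outer cells giving the ends. Each orbit travels along a smooth path $\gamma_i$, positively transverse to the ties and of unit speed far out. Take any $f$ equal to $\pm x$ far out in the ends. The curves $t\mapsto(\gamma_i(t),t-f(\gamma_i(t)))$ are strands with clock $f$, and their class is that of $h$.

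Delete the added strands, then the edges that carry no strand. We obtain the required forest. Two strands that share an edge visit a common cell. They both cross its single entrance or its single exit, which gives the last assertion.
\end{proof}

\section{Uniqueness}\label{s.uniqueness}

\subsection{Proof of Theorem~\ref{theo.2}}

A \emph{connection} is a trajectory that ends at a cusp at both extremities. Two braided tracks \emph{match} if they have the same source ties and the same sink ties in $\partial D$, and some homeomorphism of $V$ that fixes $\partial V$ pointwise sends each strand of the first to the strand of the second with the same number. The theorem follows from two propositions.

\begin{prop}\label{p.match}
Two matching braided tracks without connection are related by flips and by isotopies fixing $\partial V$. If their underlying tracks are the same forest, no flip is needed.
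\end{prop}

\begin{prop}\label{p.ends}
Consider two braided tracks with conjugate classes, in each of which sources and sinks alternate along $\partial D$. Then they match, after we apply an orientation preserving diffeomorphism of $D$ to the second one and append braids to it.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo.2}]
We know that isotopies and flips preserve the class. Conversely, let $(\tau,T)$ and $(\tau',T')$ be reduced, with conjugate classes. In both, close every gap that lies between two sources or between two sinks. A region that loses all its gaps now has a positive even number of cusps, and this number is not two since the region was not trivial. So we obtain braided tracks $\hat\tau,\hat\tau'$, in which sources and sinks alternate. The trajectories of the old cusps are still blocked. Those of the new cusps exit, along the vertical curves over the closed gaps. In particular there is no connection.

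Apply Proposition~\ref{p.ends} and then Proposition~\ref{p.match} to $\hat\tau$ and $\hat\tau'$. Flips preserve the exits of cusp trajectories. Hence the braids appended to $\hat\tau'$ carry the curves over the closed gaps of $\tau'$ to those over the closed gaps of $\tau$. These braids are therefore juxtapositions, and appending them is an isotopy of $(\tau',T')$ itself. After this isotopy, and after aligning the gaps, $(\tau,T)$ and $(\tau',T')$ match. A second application of Proposition~\ref{p.match} gives the first assertion.

Each source or sink is identified by the numbers of the strands it carries. So two matching forests of the same shape are equal up to an isotopy of $D$ fixing $\partial D$, and the second assertion follows.
\end{proof}

\subsection{Homotopies between boundary curves}

A \emph{boundary curve} of $(\tau,T)$ is either the vertical circle over a gap, or a curve of a source or sink annulus. We orient it like the circle factor. The circle over a gap \emph{belongs} to the region of this gap. A curve at a source or a sink belongs to a region if its trajectory ends at a cusp of that region. Two boundary curves are \emph{related} if they are equal, or are the two exits of one trajectory, or belong to the same region. Related curves are freely homotopic in $V\setminus T$. The key point is the converse.

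\begin{lemm}\label{l.key}
In a braided track without connection, two boundary curves that are freely homotopic in $V\setminus T$ are related.
\end{lemm}

Call a switch \emph{initial} if all its incoming edges come from sources, and define \emph{final} switches symmetrically. By Lemma~\ref{l.cycle}, every switch is reached by a directed path from an initial one. In a connected track an initial switch can be \emph{removed}: for a merging we fill the region of its cusp, and for a splitting we cut its large edge. Removal lowers the number of edges and creates no connection.

We shall use two facts on conjugacy in an amalgam $G_1*_CG_2$ \cite[Theorem 4.6]{MKS}. First, suppose that $g\in G_1$ is not conjugate in $G_1$ into $C$. Then every conjugate of $g$ that lies in a factor lies in $G_1$, and is conjugate to $g$ there. Second, a cyclically reduced word of length at least two is not conjugate into a factor.

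\begin{proof}[Proof of Lemma~\ref{l.key}]
Let $c,c'$ be the two curves. We argue by induction on the number of edges. For a single edge, $V\setminus T$ retracts onto the punctured annulus, where homotopic simple closed curves are isotopic.

\emph{Suppose that $\tau$ is disconnected.} A chord joining two gaps of some region $\Omega$ divides it into two braided tracks $\tau_1,\tau_2$. By van Kampen's theorem $\pi_1(V\setminus T)=G_1*_CG_2$, where $G_k$ is the corresponding group for $\tau_k$ and $C$ is generated by a vertical circle $\delta$ over the chord. A boundary curve has degree one in the circle factor, so $\delta$ is the only element of $C$ to which it can be conjugate. The first fact leaves two possibilities. Either $c,c'$ lie in the same factor and are conjugate there, or each is conjugate to $\delta$ in its own factor. By induction, in the first case they are related in some $\tau_k$, and in the second both belong to $\Omega$.

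\emph{Suppose that $\tau$ is connected and has an initial merging.} Remove it. The curves $c,c'$ remain boundary curves, so they are related in the new track. The only change is that the circle over the filled gap has become a curve at a source, with the trajectory of the old cusp. This trajectory does not end at another cusp, as there is no connection. So the curve is related only to itself and to its exit, if any, and this exit belonged to the filled region. Thus $c,c'$ are related in $\tau$.

\emph{Suppose that $\tau$ is connected and has an initial splitting whose cusp curve $b$ crosses neither $c$ nor $c'$.} Remove it. The curves $c,c'$ remain boundary curves, $b$ becomes a gap of the region to which it belonged, and the relation is unchanged. We conclude by induction. Final switches are treated in the same way.

\emph{In the remaining case}, $\tau$ is connected, all initial switches are splittings, all final switches are mergings, and each of their cusp curves is crossed by $c$ or $c'$ in the adjacent source or sink annulus. Hence one curve, say $c$, lies at a source, the other lies at a sink, and there is only one initial switch $v$. Every other switch is reached from $v$ by a unique directed path, so it has exactly one incoming edge that comes from a switch. Therefore $\tau$ is a tree.

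Removing $v$ now disconnects $\tau$, and gives $\pi_1(V\setminus T)=G_1*_CG_2$ with $C$ generated by the cusp curve $b$ of $v$. Each $G_k$ is the fundamental group of a tree of punctured annuli, glued by the inclusions of the small annuli in the large ones. These inclusions are injective on $\pi_1$, so each punctured annulus injects into its $G_k$. Put $c$ in minimal position with $b$. It is divided into at least two arcs, which lie alternately in the two small annuli and are not homotopic into $b$. So $c$ is a cyclically reduced word of length at least two. But $c'$ lies in a factor, which contradicts the second fact.
\end{proof}

\subsection{Matching tracks}

\begin{proof}[Proof of Proposition~\ref{p.match}]
Let $(\tau,T)$ and $(\tau',T')$ be the two braided tracks. We argue by induction on the number of edges of $\tau$, for all $\tau'$ at once. We write $\sim$ for the relation generated by flips and by isotopies fixing $\partial V$.

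\emph{A single edge.} Then $\tau'$ has one source and one sink. Every edge lies on a directed path between them, so $\tau'$ is a single edge by Lemma~\ref{l.cycle}. The matching homeomorphism shows that the two braids act in the same way on paths with endpoints on the boundary of the annulus. Hence the braids are equal.

\emph{A disconnected track.} Two gaps lie in one region of $\tau$. Their circles are homotopic in $V\setminus T$, hence in $V\setminus T'$. By Lemma~\ref{l.key} the two gaps lie in one region of $\tau'$. After an isotopy, the same chord divides both tracks in two. Forgetting the strands on one side, we see that the parts on the other side match. We apply the induction hypothesis on each side.

From now on $\tau$ is connected and has an initial switch $v$. Let $\tau_1$ be obtained by removing $v$.

\emph{The switch $v$ is a merging.} Let $g$ be the gap of its region. Suppose first that the region of $g$ in $\tau'$ also has one gap and one cusp. After flips we fill it (Lemma~\ref{l.flips}). The result matches $\tau_1$, so it is equivalent to $\tau_1$ by induction. Opening the gap again gives $\tau\sim\tau'$.

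We show that no other case occurs. If it did, close $g$ in $\tau'$ and call the result $\tau_1'$. If $g$ was the only gap of its region, this region had an odd number of cusps, hence at least three, and it now has at least four. So $\tau_1'$ is a braided track. It has no connection and it matches $\tau_1$, so $\tau_1\sim\tau_1'$. In $\tau_1'$ the trajectory of the vertical curve over $g$ ends at the new cusp. By Lemma~\ref{l.flips} it ends at a cusp in $\tau_1$ too. Then the trajectory of the cusp of $v$ is a connection of $\tau$, a contradiction.

\emph{The switch $v$ is a splitting.} Let $b$ be its cusp curve, seen in the source annulus. Appending the same braid to both tracks affects neither the hypothesis nor the conclusion, so we may assume that $b$ is vertical. It becomes a gap $g$ of $\tau_1$. Suppose first that the trajectory of $b$ in $\tau'$ ends at a cusp. After flips it is a single edge, and we cut along it. The result is equivalent to $\tau_1$ by induction, and closing $g$ gives $\tau\sim\tau'$.

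Again no other case occurs. If it did, open a gap along $b$ in $\tau'$ and call the result $\tau_1'$. The new cusp has the trajectory of $b$, so there is no connection, and $\tau_1\sim\tau_1'$ by induction. In $\tau_1'$ the region of $g$ has one gap and one cusp, so the same holds in $\tau_1$. Then $\tau$ has a region with no gap and two cusps, which is forbidden.

\emph{The case of equal forests.} If $\tau=\tau'$ is a forest, only the last case could require a flip. Let $\Omega$ be the region of the cusp of $v$. The curve $b$ is homotopic in $V\setminus T$ to the circle over a gap of $\Omega$. By Lemma~\ref{l.key}, its trajectory for $T'$ ends at a cusp of $\Omega$, which it reaches through the large edge. But in the tree $\tau$, the path from $v$ to any other switch with a cusp in $\Omega$ follows $\partial\Omega$ and arrives through a small edge. So the trajectory ends at $v$, and no flip is needed.
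\end{proof}

\subsection{Conjugacies near infinity}

\begin{proof}[Proof of Proposition~\ref{p.ends}]
Matching is preserved when we append the same braids to both tracks. So we may begin by appending braids that put the endpoints of $T$ and of $T'$ on the middle vertical circles of their annuli. Far out, the marked points then lie on the axes of the ends. Let $h,h'$ be the maps of section~\ref{ss.class}, with marked sets $\cO,\cO'$. Let $\Phi$ conjugate the first class to the second.

\emph{The ends correspond.} Let $E$ be a sink end of $\tau$, with $m$ strands. Let $(a_n)$ be the successive segments between marked points on a tail of its axis, so that $h(a_n)=a_{n+m}$. The arcs $b_n=\Phi(a_n)$ leave every compact set, and $h'(b_n)$ is isotopic to $b_{n+m}$.

Tails of the source axes of $\tau'$ are made of arcs $h'^{-k}(d)$, where $k\ge0$ and $d$ belongs to a finite set. For $n$ large, all the $b_{n+km}$ avoid all the arcs $d$. Hence $b_n^\sharp$ avoids all the $(h'^{-k}d)^\sharp$. By Lemma~\ref{l.straight} we may choose the metric so that these tails are geodesic, and the $b_n^\sharp$ leave every compact set. For $n$ large they therefore lie in one sector at infinity between consecutive source axes. By alternation this sector contains a single sink end $E'$ of $\tau'$, and the $b_n$ can be isotoped into $E'$.

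The same argument applies to $\Phi^{-1}$ and to the source ends. So $E\mapsto E'$ is a bijection between ends that respects the numbers of the strands. It also respects the cyclic order, because $\Phi$ preserves the orientation. After applying a diffeomorphism of $D$ we have $E'=E$ for every end.

\emph{The conjugacy can be made compactly supported.} Far out, $E$ is half of the universal cover of the marked annulus $A'$ of $T'$, and $h'$ acts by the deck translation. Two arcs of this half-strip are isotopic in $P$ if and only if they are isotopic in the half-strip, and likewise in the whole cover, because the inclusions are injective on $\pi_1$.

Straighten the $b_n$ for a metric lifted from a complete hyperbolic metric on the punctured interior of $A'$. For $n$ large we get arcs with disjoint interiors, and the deck translation sends the $n$-th to the $(n+m)$-th. They project to a simple closed curve that goes once around $A'$ and passes through all its marked points. Some isotopy of $A'$ takes this curve to the middle circle. Adding turns along the circle, we arrange that its lift takes $\Phi(z)$ to $z$ for each $z\in\cO$ far out in $E$. Append the corresponding braid to $T'$, and do the same at every end.

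By the last paragraph of section~\ref{ss.class}, the new conjugacy, still denoted by $\Phi$, fixes all but finitely many marked points. Moreover $\Phi(a_n)$ is isotopic to $a_n$ for $n$ large, in every end. By Lemma~\ref{l.straight} we may assume that $\Phi$ is the identity on tails of all the axes. Near infinity the sectors between these tails contain no marked point. So Alexander's trick makes $\Phi$ the identity outside a compact set.

\emph{Conclusion.} Now $T$ and $T'$ have the same endpoints. Choose the two clocks, and the two fields $\xi_t$, to agree outside a compact set. Then $k=h'^{-1}\Phi h\Phi^{-1}$ is supported in a disk and is isotopic to the identity relative to $\cO'$. Since at least two marked points lie outside the disk, there is such an isotopy $(k_t)$, from the identity to $k$, supported in the disk (forget the other outer points and apply \cite[Theorem 3.18]{FM}). Put
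\[
\Psi_t=h'_t\,k_t\,\Phi\,h_t^{-1},\qquad 0\le t\le1 .
\]
We have $\Psi_0=\Psi_1=\Phi$, and $\Psi_t$ sends $h_t(\cO_i)$ to $h'_t(\cO'_i)$. So $(z,t)\mapsto(\Psi_t(z),t)$ is a compactly supported homeomorphism of $P\times\bbR/\bbZ$. Returning from $t$ to $\theta$ by means of the two clocks, we get a compactly supported homeomorphism that sends $T$ to $T'$. A radial compression brings its support inside $V$.
\end{proof}

\appendix

\section{A finite family of Brouwer lines}

We use Le Calvez's theorem \cite{LC1,LC2}: a Brouwer homeomorphism $h$ admits a topological foliation of the plane by Brouwer lines, and every point is joined to its image by a path positively transverse to this foliation.

\begin{proof}[Proof of Lemma~\ref{l.lines}]
\emph{Intervals of leaves.} The leaves crossed by $\cO_i$ form an open interval $I_i$ of the leaf space, and each $I_i\cap I_j$ is a subinterval. Every leaf is crossed by some orbit. Covering a compact connected set that meets all the $\cO_i$, we may add finitely many orbits so that $\bigcup I_i$ is connected. Call \emph{special} the leaves that are endpoints, in some $I_i$, of some $I_i\cap I_j$. There are finitely many. They divide $\bigcup I_i$ into finitely many open intervals $J$, each contained in every $I_i$ that it meets.

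Fix $J$, with leaves $\psi_s$, $0<s<1$, where $\psi_s^+$ decreases with $s$. The complement of the union of these leaves is a locally finite union of disjoint closed half-planes bounded by leaves. Suppose that one of these half-planes contains a leaf of $\bigcup I_i$. By connectedness its boundary belongs to some $I_i$. This $I_i$ meets $J$, so it contains $J$, and the boundary is an endpoint of $J$ in $I_i$, hence a special leaf.

Let $\varphi_1,\dots,\varphi_k$, with $k\ge0$, be the special leaves obtained in this way as $s\to1$. Then $Z=\bigcap_s\psi_s^+$ is the union of the $\varphi_j^+$ and of a locally finite family of half-planes $\chi^+$, bounded by leaves, that contain no marked point. Every marked point of $\psi_s^+\setminus Z$ lies on a leaf of $J$.

\emph{Sectors.} Let $U_j$ be the union of the iterates of the strip between $\varphi_j$ and $h(\varphi_j)$. On $U_j$ the map $h$ is conjugate to a translation. Choose an invariant band $K_j\subset U_j$, the lift of a compact annulus of $U_j/h$, that contains the marked points of $U_j$ in its interior and crosses $\varphi_j$ in a single foliated box.

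The part of $K_j$ behind this box is the union of the backward iterates of a compact set. This compact set misses $Z$, because the components of $Z$ are forward invariant and every point of $K_j$ eventually enters $\varphi_j^+$. For $s$ near $1$ it therefore misses $\psi_s^+$, and so do its backward iterates. Thus $\psi_s$ meets $K_j$ in a single segment of the box.

For such $s$, the set $\psi_s^+\setminus\bigcup_j(\varphi_j^+\cup K_j)$ has $k+1$ components. Their closures are half-planes, which we call \emph{sectors}. For $s$ near $1$ they contain all the marked points of $\psi_s^+\setminus Z$. Let $H_s$ be one of them; it decreases with $s$. Define $\hat H_s\supset H_s$ in the same way, with $h(\varphi_j^+)$ in place of $\varphi_j^+$. By the choice of the bands, $\hat H_s$ has the same marked points as $H_s$, and those on its boundary lie on $\psi_s$. Since $h$ preserves each band and each of its sides,
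\begin{equation}\label{eq.push}
h(H_s)\subset\hat H_s\setminus\psi_s .
\end{equation}

\emph{Iterates of a sector.} Fix $s_0$ near $1$ such that $\psi_{s_0}$ has no marked point, and suppose that $H_{s_0}$ contains a marked point. By (\ref{eq.push}) it contains its forward orbit. Let $s_1<s_2<\cdots$ be the parameters larger than $s_0$ for which $\partial H_s$ contains marked points; they tend to $1$. For $s_n<s<s_{n+1}$, the geodesic half-plane $W_n$ isotopic to $H_s$ depends only on $n$. A thin neighbourhood of $H_{s_n}$ is isotopic to $W_{n-1}$, while $\hat H_{s_n}$ minus a thin collar of its boundary is isotopic to $W_n$. So (\ref{eq.push}) gives $(hW_{n-1})^\sharp\subset W_n$, and hence
\[
(h^nW_0)^\sharp\subset W_n\subset\operatorname{int}W_0\qquad(n\ge1).
\]

The set $\bigcap_sH_s$ consists of at most two half-leaves and some of the $\chi^+$. These form a locally finite family and contain no marked point. So an isotopy relative to $\cO$ pushes this set off any given compact set. By compactness, the same isotopy pushes $H_s$ off the compact set when $s$ is near $1$. By Lemma~\ref{l.straight}, the nested half-planes $W_n$ leave every compact set, and so do the $(h^nW_0)^\sharp$. The same construction applies to $h^{-1}$ as $s\to0$.

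\emph{Straightening.} We select the following finitely many leaves. In each $J$ we take $\psi_{s_0}$, its analogue near $s=0$, and the leaves between them that contain marked points. We add the special leaves. We may assume that at least one selected leaf contains a marked point. We also select the sectors at the two extremities of each $J$ that contain marked points.

Consider the geodesics isotopic to the two boundary lines of a thin collar of each selected leaf. Add the geodesics $(h^n\partial W_0)^\sharp$ of the selected sectors, with $n\ge0$ at a forward extremity and $n\le0$ at a backward one. Together they form a locally finite family of disjoint lines. Applying Lemma~\ref{l.straight} to its image under $h$, we find $h'$ isotopic to $h$ relative to $\cO$ that sends each of these geodesics to a geodesic.

Each $W_0$ is now tiled by successive iterates of a strip, so $h'$ or $h'^{-1}$ is conjugate to a translation on it. Let $\lambda,\lambda'$ be the two geodesics of a selected leaf, with $\lambda'^+\subset\lambda^+$. As the leaf is a Brouwer line of $h$, we have $h'(\lambda^+)\subset\lambda'^+$. If the leaf contains marked points, choose a line through them strictly between $\lambda$ and $\lambda'$; it is a Brouwer line of $h'$. Otherwise $\lambda=\lambda'$. This geodesic differs from its image because an orbit crosses it, so it is itself a Brouwer line of $h'$.

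Let $\cL$ consist of these lines, one for each selected leaf, and of the lines $\partial W_0$, equal lines being counted once. The outer cells are the $W_0$. Every marked point lies on a line or in an outer cell. Each remaining cell corresponds either to the strip between two consecutive selected leaves of some $J$, or to an extremity of some $J$ with its selected sectors removed. A forward extremity has the single entrance $\psi_{s_0}$, and at least one exit since an orbit passes through it. Backward extremities are symmetric. Finally, the orbits crossing a line of $\cL$ all cross the corresponding selected leaf, which for a sector is $\psi_{s_0}$ or its analogue.
\end{proof}

\end{document}
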